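\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Mixed Volumes of a Convex Body\\ and Its Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the upper bound of Artstein-Avidan, Einhorn, Florentin and Ostrover for the mixed volumes $V(K[j],-K[n-j])$. It consists of one inclusion in $\R^n$ and Fubini's theorem, and uses nothing about mixed volumes beyond their definition and non-negativity. We also give a short proof that only simplices attain the sharp bound, which was conjectured by Godbersen and recently proved by Kotrbat\'y and Mouamine. Neither proof uses the Brunn--Minkowski or the Alexandrov--Fenchel inequality.
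\end{abstract}

\section{Introduction and results}

Let $K\subset\R^n$ be a convex body, by which we mean a compact convex set with interior points. By Minkowski's theorem on mixed volumes, for $r,s\ge0$ one has
\begin{equation}\label{eq:def}
\vol(rK-sK)=\sum_{k=0}^n\binom nk m_k(K)\,r^ks^{n-k},
\end{equation}
with non-negative coefficients $m_k(K)=V(K[k],-K[n-k])$. Godbersen \cite{God} conjectured in 1938 that $m_j(K)\le\binom nj\vol(K)$ for $1\le j\le n-1$, and that simplices are the only extremal bodies. This is a term by term form of the inequality $\vol(K-K)\le\binom{2n}{n}\vol(K)$ of Rogers and Shephard \cite{RS}.

The main purpose of this note is to give a simple proof of the following estimate, due to Artstein-Avidan, Einhorn, Florentin and Ostrover \cite[Theorem 1.4]{AEFO}.

\begin{thm}\label{thm:main}
If $K\subset\R^n$ is a convex body and $1\le j\le n-1$, then
\[
V(K[j],-K[n-j])\le\frac{n^n}{j^j(n-j)^{n-j}}\,\vol(K).
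\]
\end{thm}

The argument bounds all the coefficients in \eqref{eq:def} at once, and so gives the following stronger inequality of Artstein-Avidan \cite{A} (see also \cite[Theorem 4]{AP}).

\begin{thm}\label{thm:sum}
If $K\subset\R^n$ is a convex body and $\alpha,\beta>0$, then
\[
\sum_{k=0}^n\alpha^{n-k}\beta^k\,m_k(K)\le(\alpha+\beta)^n\,\vol(K).
\]
\end{thm}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Take $\alpha=n-j$ and $\beta=j$ in Theorem \ref{thm:sum}, and keep only the term $k=j$.
\end{proof}

Let us compare this with the earlier proofs. In \cite{AEFO}, monotonicity of mixed volumes reduces Theorem \ref{thm:main} to a bound for the volume of a convex hull. That bound is derived either from an extension of Colesanti's inequality for log-concave functions \cite{Col}, or from the section--projection inequality of Rogers and Shephard \cite{RS2} in dimension $2n+1$. The proofs in \cite{A,AP} also apply the latter inequality to auxiliary bodies. The simplest earlier proof we know is that of Kotrbat\'y and Mouamine \cite{KM}, which even gives the sharp constant $\binom nj$. It compares two mixed volumes in $\R^{2n}$ by monotonicity, and evaluates them by the projection formula \cite[Theorem 5.3.1]{Sch}.

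The proof in Section \ref{sec:main} needs none of these tools. Starting from \eqref{eq:def} alone, it is about as long as the proof of \cite{KM} is once monotonicity and the projection formula are granted. Its first step is the idea of Chakerian \cite{Chak}, applied to two different dilates of $K$. Fry\v{s} and Kotrbat\'y use such a step for an inequality with more complicated weights \cite[Theorem 1.7]{FK}, which extends \cite[Theorem 7]{AP}. What we add is an average over the two dilation factors, after which all the integrals separate. Exponential weights like ours also occur, in the space variable, in \cite{Col,AEFO}.

The other principal result of \cite{AEFO}, Theorem 1.3 there, is that Godbersen's conjecture follows from a generalization of a conjecture of F\'ary and R\'edei. Its conclusion is now known to hold with no hypothesis.

\begin{thm}\label{thm:god}
If $K\subset\R^n$ is a convex body and $1\le j\le n-1$, then
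\[
V(K[j],-K[n-j])\le\binom nj\vol(K),
\]
and equality holds if and only if $K$ is a simplex.
\end{thm}

The inequality, and the equality case among polytopes, are due to \cite{KM}. The general equality case was settled by Friedland, Putterman and Szusterman \cite{FPS} and by Fry\v{s}, Kotrbat\'y, Mouamine and Wang \cite{FKMW}. Both proofs use an equality condition in the Alexandrov--Fenchel inequality. The first then reduces the problem to $j=1$, and the second studies supports of mixed area measures and the face lattice.

Our second purpose is to give a short, complete proof of Theorem \ref{thm:god}. For the sharp inequality itself we have nothing simpler than the method of \cite{KM}, and we use it. The simplification is in the equality case. We observe that equality forces $K$ to satisfy the B\'ezout inequality of Soprunov and Zvavitch \cite{SZ}. Langharst and Wang \cite{LW} showed that only simplices do so, and we include a proof of the version that we need.

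\medskip
\noindent{\bf Notations:} We write $[n]=\{1,\dots,n\}$. For a non-empty compact convex set $M$ and a unit vector $e$, the support function of $M$ is $h_M$, and $M|e^\perp$ is the orthogonal projection of $M$ onto $e^\perp$. The following standard facts \cite[Section 5.1]{Sch} are needed only for Theorem \ref{thm:god}. Mixed volumes of non-empty compact convex sets are the symmetric coefficients in
\[
\vol\Big(\sum_i t_iM_i\Big)=\sum_{i_1,\dots,i_n}t_{i_1}\cdots t_{i_n}V(M_{i_1},\dots,M_{i_n}),\qquad t_i\ge0,
\]
and $M[k]$ stands for $k$ copies of $M$. They are non-negative, and in each argument they are Minkowski linear, translation invariant and monotone. If $S_K$ is the surface area measure of $K$, a finite positive measure on the unit sphere, then
\begin{equation}\label{eq:standard}
V(M,K[n-1])=\frac1n\int h_M\,dS_K,\qquad
V([0,e],M[n-1])=\frac1n\vol_{n-1}(M|e^\perp).
\end{equation}

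\noindent{\bf Organization of the paper:} Section \ref{sec:main} contains the proof of Theorem \ref{thm:sum}, which completes that of Theorem \ref{thm:main}. Section \ref{sec:equality} is independent of it and treats Theorem \ref{thm:god}. The one known lemma used there is proved in the appendix.

\section{Proof of Theorem \ref{thm:sum}}\label{sec:main}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sum}}]
By scaling we may assume that $\vol(K)=1$. Fix $R,S>0$ and put
\[
g(z)=\vol\big(RK\cap(SK+z)\big),
\]
so that $\int_{\R^n}g=R^nS^n$ by Fubini's theorem. Let $0<t<\min(R,S)$. If $z=x-y$ with $x\in(R-t)K$ and $y\in(S-t)K$, then by convexity
\[
x+tK=y+tK+z\subset RK\cap(SK+z).
\]
Thus $g\ge t^n$ on $(R-t)K-(S-t)K$. Since $\int g=\int_0^\infty nt^{n-1}\vol\{g\ge t^n\}\,dt$, we get
\[
R^nS^n\ge\int_0^{\min(R,S)}nt^{n-1}\,\vol\big((R-t)K-(S-t)K\big)\,dt.
\]
Multiply by $e^{-\alpha R-\beta S}$ and integrate over $R,S>0$. On the right, substitute $R=r+t$ and $S=s+t$, so that $r,s,t$ range independently over $(0,\infty)$. Using $\int_0^\infty u^ke^{-\gamma u}\,du=k!/\gamma^{k+1}$ and \eqref{eq:def}, we find
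\begin{align*}
\frac{(n!)^2}{(\alpha\beta)^{n+1}}
&\ge\frac{n!}{(\alpha+\beta)^n}\int_0^\infty\!\!\int_0^\infty e^{-\alpha r-\beta s}\,\vol(rK-sK)\,dr\,ds\\
&=\frac{(n!)^2}{(\alpha+\beta)^n}\sum_{k=0}^n\frac{m_k(K)}{\alpha^{k+1}\beta^{n-k+1}}.
\end{align*}
Clearing denominators gives the theorem.
\end{proof}

\begin{rem}
The convex hull estimate \cite[Theorem 1.5]{AEFO}, from which Theorem \ref{thm:main} was first derived, follows as well. Let $0\in K$ and $0<\lambda<1$, and put $A=(1-\lambda)K$, $B=-\lambda K$ and $C={\rm conv}(A\cup B)$. A point $z\in\rho C$ lies in $r_0A+s_0B$ for some $r_0,s_0\ge0$ with $r_0+s_0=\rho$, and hence in $rA+sB$ for all $r\ge r_0$ and $s\ge s_0$. Writing $\|z\|_C=\inf\{\rho>0:z\in\rho C\}$, we therefore have
\[
e^{-\|z\|_C}\le\int_0^\infty\!\!\int_0^\infty e^{-r-s}\,{\bf 1}_{rA+sB}(z)\,dr\,ds.
\]
The integral of the left side over $z$ is $n!\,\vol(C)$. So \eqref{eq:def} and Theorem \ref{thm:sum} give
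\[
\vol(C)\le\sum_{k=0}^n(1-\lambda)^k\lambda^{n-k}m_k(K)\le\vol(K).
\]
\end{rem}

\section{The sharp bound and its equality case}\label{sec:equality}

Given a convex body $K$ and non-empty compact convex sets $M_1,\dots,M_n$ in $\R^n$, we put
\[
v(J)=V\big((M_i)_{i\in J},K[n-|J|]\big),\qquad J\subset[n].
\]
We start from a multilinear form of the inequality of \cite{KM}. It is a case of a theorem of Artstein-Avidan, Chor and Ostrover \cite[Theorem 4.1]{ACO}, and is proved in the appendix.

\begin{lem}\label{lem:multi}
For $1\le j\le n-1$,
\[
m_j(K)\,V(M_1,\dots,M_n)\le\sum_{I\subset[n],\ |I|=j}v(I)\,v([n]\setminus I).
\]
\end{lem}

The sum has $\binom nj$ terms. For an extremal body of volume one, the lemma thus bounds a mixed volume by an average of products of mixed volumes. This leads to the B\'ezout inequality.

\begin{lem}\label{lem:bezout}
Suppose that $\vol(K)=1$ and that $m_j(K)=\binom nj$ for some $1\le j\le n-1$. Then all non-empty compact convex sets $M_1,\dots,M_n$ satisfy
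\begin{equation}\label{eq:bezout}
V(M_1,\dots,M_n)\le\prod_{i=1}^nV(M_i,K[n-1]).
\end{equation}
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:bezout}}]
Let $p(J)=\prod_{i\in J}v(\{i\})$. If \eqref{eq:bezout} fails, choose a minimal set $J$ with $v(J)>p(J)$. Since $v(\emptyset)=1$, we have $|J|\ge2$. Lemma \ref{lem:multi}, with $M_i$ replaced by $K$ for $i\notin J$, gives
\[
\binom nj v(J)\le\sum_{|I|=j}v(J\cap I)\,v(J\setminus I).
\]
A term in which $J\cap I$ or $J\setminus I$ is empty equals $v(J)$. By minimality, every other term is at most $p(J)<v(J)$. There is a term of the second kind, because $1\le j\le n-1$ allows $I$ to contain one element of $J$ and omit another. The sum is therefore less than $\binom njv(J)$, a contradiction.
\end{proof}

The next lemma is contained in the theorem of Langharst and Wang \cite{LW}, to whom the idea of using a Chakerian-type argument here is also due. The longest chord identity $c\ell=1$ below is a known characterization of simplices, usually attributed to Martini. We argue directly and use neither result.

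\begin{lem}\label{lem:simplex}
If $\vol(K)=1$ and \eqref{eq:bezout} holds for all non-empty compact convex sets $M_1,\dots,M_n$, then $K$ is a simplex.
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:simplex}}]
Fix a unit vector $e$ and put $c=V([0,e],K[n-1])>0$. Let $[a,b]$, where $b=a+\ell e$, be a longest chord of $K$ in the direction $e$. For $0\le t\le\ell$ the set $K_t=K\cap(K-te)$ is non-empty and satisfies $K_t+t[0,e]\subset K$, so
\[
0\le V(K_t,K[n-1])\le1-ct.
\]
The projection $K_t|e^\perp$ consists of the points over which $K$ has a chord of length at least $t$. Hence, by \eqref{eq:standard} and \eqref{eq:bezout},
\[
1=\int_0^\ell\vol_{n-1}(K_t|e^\perp)\,dt\le\int_0^\ell nc(1-ct)^{n-1}\,dt=1-(1-c\ell)^n.
\]
As $1-c\ell\ge0$, this forces $c\ell=1$, that is, $V([a,b],K[n-1])=\vol(K)$. By \eqref{eq:standard}, the continuous function $h_K-h_{[a,b]}\ge0$ vanishes on the support $\Omega$ of $S_K$. In particular, $b$ lies on the hyperplane $H_u=\{x:\iprod xu=h_K(u)\}$ for every $u\in\Omega$ with $\iprod ue\ge0$. Since $e$ was arbitrary, we have shown:
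\begin{quote}
$(*)$ If $U\subset\Omega$ lies in a closed hemisphere, then the hyperplanes $H_u$, $u\in U$, have a common point in $K$.
\end{quote}
Note that any $n$ unit vectors lie in a closed hemisphere.

The set $\Omega$ spans $\R^n$, since a unit vector $e\perp\Omega$ would have $c=0$ by \eqref{eq:standard}. Choose a basis $u_1,\dots,u_n\in\Omega$, and translate $K$ so that the unique common point of $H_{u_1},\dots,H_{u_n}$ is the origin. As $\int h_K\,dS_K=n$, some $u_0\in\Omega$ has $h_K(u_0)>0$. Then $H_{u_0},\dots,H_{u_n}$ have no common point, so by $(*)$ no closed hemisphere contains $u_0,\dots,u_n$. Therefore the polyhedron
\[
T=\{x:\iprod x{u_i}\le h_K(u_i),\ 0\le i\le n\}\supset K
\]
is bounded, and so it is a simplex. Each vertex of $T$ is the unique common point of $n$ of the hyperplanes $H_{u_i}$, and belongs to $K$ by $(*)$. Thus $K=T$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:god}}]
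The inequality is Lemma \ref{lem:multi} with $M_1=\dots=M_n=K$. If equality holds, rescale $K$ to have volume one. Lemmas \ref{lem:bezout} and \ref{lem:simplex} then show that $K$ is a simplex.

For the well known converse, by affine invariance it suffices to consider $K={\rm conv}\{0,e_1,\dots,e_n\}$. In terms of the positive and negative parts of the coordinates, $rK-sK=\{z:\sum z_i^+\le r,\ \sum z_i^-\le s\}$. This set meets each of the $\binom nk$ orthants with $k$ positive coordinates in a product of two simplices, of volume $r^ks^{n-k}/(k!\,(n-k)!)$. Comparison with \eqref{eq:def} gives $m_k(K)=\binom nk\vol(K)$.
\end{proof}

\section{Appendix}

To keep the note self-contained we prove Lemma \ref{lem:multi}. The argument is that of \cite{KM,ACO}, with Fubini's theorem in place of the projection formula.

\begin{proof}[{\bf Proof of Lemma \ref{lem:multi}}]
For $r,s,t_1,\dots,t_n\ge0$ put $M=\sum t_iM_i$ and $\Delta M=\{(w,w):w\in M\}$, and consider
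\begin{align*}
F&=\vol_{2n}\big((rK\times sK)+\Delta M\big),\\
G&=\vol_{2n}\big((rK\times sK)+(M\times M)\big)=\vol(rK+M)\,\vol(sK+M).
\end{align*}
Here $F$ is the volume polynomial of the sets $K\times\{0\}$, $\{0\}\times K$ and $\Delta M_1,\dots,\Delta M_n$, and $G$ is obtained by enlarging each $\Delta M_i$ to $M_i\times M_i$. By monotonicity, every coefficient of $F$ is at most the corresponding coefficient of $G$. We compare the coefficients of $r^js^{n-j}t_1\cdots t_n$.

The coefficient of $s^{n-|I|}\prod_{i\in I}t_i$ in $\vol(sK+M)$ is $\frac{n!}{(n-|I|)!}\,v(I)$. So the coefficient in $G$ is
\[
n!\binom nj\sum_{|I|=j}v(I)\,v([n]\setminus I).
\]
For $F$, apply the volume preserving map $(x,y)\mapsto(x-y,y)$ to $(rK\times sK)+\Delta M$. The image projects onto $rK-sK$ in the first factor. Each non-empty fibre contains a translate of $M$ and is contained in $sK+M$. Hence
\[
\vol(rK-sK)\,\vol(M)\le F\le\vol(rK-sK)\,\vol(sK+M).
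\]
Replace each $t_i$ by $\tau t_i$, divide by $\tau^n$ and let $\tau\to\infty$. This shows that the part of $F$ of degree $n$ in $t_1,\dots,t_n$ is $\vol(rK-sK)\,\vol(M)$. The coefficient in $F$ is therefore $n!\binom nj m_j(K)\,V(M_1,\dots,M_n)$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. Artstein-Avidan, \emph{A short note on Godbersen's conjecture}, arXiv:1703.06403.

\bibitem{ACO} S. Artstein-Avidan, A. Chor and Y. Ostrover, \emph{New Godbersen-type inequalities and their relatives}, arXiv:2612.40030.

\bibitem{AEFO} S. Artstein-Avidan, K. Einhorn, D. Florentin and Y. Ostrover, \emph{On Godbersen's conjecture}, Geom. Dedicata \textbf{178} (2015), 337--350; arXiv:1408.2135.

\bibitem{AP} S. Artstein-Avidan and E. Putterman, \emph{On unbalanced difference bodies and Godbersen's conjecture}, arXiv:2412.05308.

\bibitem{Chak} G. D. Chakerian, \emph{Inequalities for the difference body of a convex body}, Proc. Amer. Math. Soc. \textbf{18} (1967), 879--884.

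\bibitem{Col} A. Colesanti, \emph{Functional inequalities related to the Rogers--Shephard inequality}, Mathematika \textbf{53} (2006), 81--101.

\bibitem{FPS} O. Friedland, E. Putterman and M. Szusterman, \emph{The equality case in Godbersen's inequality and its generalizations}, arXiv:2610.04527.

\bibitem{FK} F. Fry\v{s} and J. Kotrbat\'y, \emph{Around higher-order Godbersen conjectures}, arXiv:2609.08612.

\bibitem{FKMW} F. Fry\v{s}, J. Kotrbat\'y, M. A. Mouamine and S. Wang, \emph{Higher-order Godbersen inequality and a characterization of simplices via the face lattice}, arXiv:2610.06806.

\bibitem{God} C. Godbersen, \emph{Der Satz vom Vektorbereich in R\"aumen beliebiger Dimension}, Dissertation, G\"ottingen, 1938.

\bibitem{KM} J. Kotrbat\'y and M. A. Mouamine, \emph{Godbersen's conjecture and the $L_p$-Rogers--Shephard inequality}, arXiv:2607.20387.

\bibitem{LW} D. Langharst and S. Wang, \emph{The B\'ezout inequality for mixed volumes characterizes simplices}, arXiv:2609.20380.

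\bibitem{RS} C. A. Rogers and G. C. Shephard, \emph{The difference body of a convex body}, Arch. Math. \textbf{8} (1957), 220--233.

\bibitem{RS2} C. A. Rogers and G. C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958), 270--281.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{SZ} I. Soprunov and A. Zvavitch, \emph{Bezout inequality for mixed volumes}, Int. Math. Res. Not. (2016), no. 23, 7230--7252.

\end{thebibliography}

\end{document}
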